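\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\ii}{\mathbf i}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title[On Ohtsuki's Second Invariant]{On Ohtsuki's Second Invariant\\ and Boundary Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lin and Wang that Ohtsuki's invariant $\lambda_2$ of an integral homology 3-sphere lies in $3\Z$. The manifold is presented by surgery on a boundary link, and the main estimate comes from applying the parallelogram identity to the Kauffman bracket. Once the Reshetikhin-Turaev invariants are defined, neither quantum groups nor finite type invariants are used. The existence of Ohtsuki's series is obtained along the way.
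\end{abstract}
\maketitle

\section{Introduction}

In [O], Ohtsuki attached to each oriented integral homology 3-sphere $M$ a power series
$$\tau(M)=1+\lambda_1(t-1)+\lambda_2(t-1)^2+\cdots\in\mathbb Q[[t-1]],$$
which records the $SU(2)$ quantum invariants $\tau_r(M)$ of [RT] modulo large primes $r$. By a theorem of Murakami [Mu], $\lambda_1/6$ is Casson's invariant. Our subject is the following theorem of Lin and Wang [LW1, Theorem 1.1] on the next coefficient.

\begin{theorem}
If $M$ is an oriented integral homology 3-sphere, then $\lambda_2(M)\in3\Z$.
\end{theorem}

We know of three earlier proofs. The one in [LW1] derives a surgery formula for $\lambda_2$ from expansions of weighted Gauss sums, and then removes the powers of 2 from its denominators by refining Ohtsuki's analysis of the universal $U_q(sl_2)$ invariant. The one in [LW2] combines that surgery formula with the theorem that $\lambda_2$ is of finite type [KS], the structure theory of such invariants, and Kirby calculus on a six-component link. Finally, Habiro [H, \S12] deduces the theorem from his unified invariant, which is built from completed integral forms of $U_q(sl_2)$.

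The proof given here runs as follows. Present $M$ by surgery on a {\it boundary link}, that is, a link whose components bound disjoint Seifert surfaces. Polynomial interpolation writes $\tau_r(M)$ as a sum of values of rational functions $T_\kk(t)$, indexed by tuples $\kk$ of non-negative integers with sum $|\kk|$, where $T_{\mathbf 0}=1$. For a boundary link, $T_\kk$ vanishes to order at least $|\kk|$ at $t=1$. So only the terms with $|\kk|=1,2$ contribute to $\lambda_2$. The skein relation shows that each of these is an integral Laurent polynomial divisible by
$$t^3-1=3(t-1)+3(t-1)^2+(t-1)^3,$$
and the theorem follows.

From quantum topology we take only the Kauffman bracket and Kirby and Melvin's description of $\tau_r$, both stated in Section 3. In particular, we use neither Ohtsuki's estimate for cables [O, Proposition 3.4] nor any result of [LW1].

Several of the ideas belong to others. The polynomials $P_k$, the expansion in Lemma 5.2, and the use of cube roots of unity to explain the factor 3 are Habiro's [H]; see also Masbaum [Mas]. Theorem 4.1 is a special case of a theorem conjectured by Habiro and proved by Suzuki [S] with the universal $sl_2$ invariant. Our proof of it is closest to the work of Tsuji [T1, T2], who filters skein algebras by powers of an augmentation ideal, studies the quotient by its square, and constructs a power series invariant from Heegaard splittings. Lemma 4.2 is a form of [T1, Corollary 5.7], and Lemma 2.1 follows from results of March\'e and Wolff [MW, \S2]. What we add is the short direct route through these statements, all of which are proved below.

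\section{Parallelogram functions}

Let $G$ be a group. We call $\varphi\colon G\to\Z$ a {\it parallelogram function} if it is constant on conjugacy classes and
\begin{equation}\label{par}
\varphi(xy)+\varphi(xy^{-1})=2\varphi(x)+2\varphi(y)\qquad\text{for all $x,y\in G$.}
\end{equation}

\begin{lemma}
A parallelogram function vanishes on $[G,G]$.
\end{lemma}

\begin{proof}
Extend $\varphi$ and the map $x\mapsto\bar x=x^{-1}$ linearly to $\Z[G]$, and let $I$ be the ideal spanned by the elements $x-1$. By \eqref{par}, $\varphi(x(y+\bar y-2))=2\varphi(y)$ does not depend on $x$. Hence
$$\varphi(\alpha\bar\beta)=-\varphi(\alpha\beta)\qquad\text{for $\alpha,\beta\in I$.}$$
Now $\varphi$ is invariant under cyclic permutations of factors. So in a product of two or more elements of $I$, putting a bar on any one factor changes the sign of $\varphi$. In a product of four elements of $I$, two neighbors can be exchanged by three such moves:
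$$\beta\gamma\ \to\ \overline{\beta\gamma}=\bar\gamma\bar\beta\ \to\ \gamma\bar\beta\ \to\ \gamma\beta.$$
Thus an exchange changes the sign. But three exchanges carry the first factor to the last place, which is a cyclic permutation. Therefore $\varphi(I^4)=0$.

If $w\in[G,G]$, then $w-1\in I^2$, because $x\mapsto x-1$ is a homomorphism from $G$ to the abelian group $I/I^2$. So $2\varphi(w)=\varphi(w+\bar w-2)=\varphi(\bar w(w-1)^2)=0$.
\end{proof}

\section{Quantum invariants and Ohtsuki's invariants}

The following notation is used throughout.

\begin{itemize}
\item $A$ is a variable, and $h=A+1$, $v=-A^2$, $t=v^2$, $\delta=v+v^{-1}$.

\item $\br L\in\Z[A^{\pm1}]$ is the Kauffman bracket [K] of a framed link $L\subset S^3$, with $\br\emptyset=1$. It satisfies $\br L=A\br{L_0}+A^{-1}\br{L_\infty}$, where $L_0$ and $L_\infty$ are the smoothings of a crossing. A distant 0-framed unknot multiplies it by $\delta$, and a unit change of framing multiplies it by $-A^{\pm3}$.

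\item $J(L)$ is the Jones polynomial of an oriented link, that is, the bracket of a diagram times $(-A^3)^{-\text{writhe}}$. It equals $\delta^{\#L}$ for a trivial link with $\#L$ components, and
\begin{equation}\label{skein}
tJ(L_+)-t^{-1}J(L_-)=(v-v^{-1})J(L_0).
\end{equation}
If all framings and linking numbers are zero, then $J(L)=\br L$.

\item Let $L$ have $\mu$ components, with all linking numbers zero. For $\ii=(i_1,\dots,i_\mu)$, the link $L^\ii$ consists of $i_\xi$ parallel copies of the $\xi$-th component for each $\xi$, taken along the zero framing. We put $J(L;z^{i_1},\dots,z^{i_\mu})=J(L^\ii)$ and extend multilinearly to polynomials in $z$.

\item $z_j=v^{2j+1}+v^{-2j-1}$ and $P_k(z)=(z-z_0)\cdots(z-z_{k-1})$, with $P_0=1$. Note that $z_0=\delta$ and
\begin{equation}\label{nodes}
z_j-z_i=(v^{j-i}-v^{i-j})(v^{i+j+1}-v^{-i-j-1}).
\end{equation}

\item $e_k(z)$ is the polynomial of degree $k-1$ such that $e_k(x+x^{-1})=(x^k-x^{-k})/(x-x^{-1})$, and $[k]=e_k(\delta)$.

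\item $r=2d+1$ is an odd prime, $\theta=e^{2\pi\sqrt{-1}/(4r)}$ and $q=\theta^4$. In formulae involving $r$ we specialize $v=\theta^2$, so that $t=q$.
\end{itemize}

Write $S^3_L$ for the result of surgery on a framed link $L$. Part (1) of the next theorem is the definition of $\tau_r$ in [KM], with the colored Jones polynomials written as cables. Part (2) is the symmetry principle of [KM, \S4].

\begin{theorem}[Reshetikhin-Turaev, Kirby-Melvin]
Let $L$ have linking numbers zero and framings $f_1,\dots,f_\mu\in\{\pm1\}$.
\begin{enumerate}
\item We have $\tau_r(S^3)=1$ and $\tau_r(S^3_L)=J(L;\Omega_{f_1},\dots,\Omega_{f_\mu})$, where
$$\Omega_f(z)=c_f\sum_{k=1}^{r-1}\theta^{fk^2}[k]\,e_k(z)$$
and the constants $c_{\pm1}$ depend only on $r$.
\item For $1\le k_1,\dots,k_\mu\le r-1$, the number $J(L;e_{k_1},\dots,e_{k_\mu})$ is unchanged when any $k_\xi$ is replaced by $r-k_\xi$.
\end{enumerate}
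\end{theorem}

Ohtsuki's invariants are defined as follows. Write
$$\tau_r(M)=\sum_n a_{r,n}(q-1)^n\qquad\text{with $a_{r,n}\in\Z$.}$$
Since $\Z[q]/(r)\cong\mathbb F_r[t]/(t-1)^{r-1}$, the class of $a_{r,n}$ mod $r$ is well defined for $n\le r-2$. Then $\lambda_n(M)$ is the rational number, necessarily unique, which is congruent to $a_{r,n}$ mod $r$ for all large primes $r$. That $\tau_r(M)\in\Z[q]$ and that $\lambda_n(M)$ exists are theorems of [Mu] and [O]; both are reproved in Section 6.

\section{Invariants of boundary links}

The aim of this section is the following divisibility.

\begin{theorem}
Let $L$ be a boundary link with $\mu$ components, and let $\kk=(k_1,\dots,k_\mu)\ne\mathbf 0$. Then
$$v^{|\kk|}J(L;P_{k_1},\dots,P_{k_\mu})\in(t-1)^{2|\kk|}(t+1)(t^2+t+1)\,\Z[t^{\pm1}].$$
\end{theorem}

We need three lemmas. The first collects special values going back to Jones [J].

\begin{lemma}
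Put $E(L)=J(L)-\delta^{\#L}$. For every oriented link $L$,
$$E(L)\in v^{\#L}(t+1)(t^3-1)\,\Z[t^{\pm1}].$$
For a knot $K$, $E(K)$ is divisible by $(t-1)^2$.
\end{lemma}

\begin{proof}
$E$ vanishes on trivial links. With $m=\#L_+$, \eqref{skein} gives
$$tE(L_+)-t^{-1}E(L_-)=(v-v^{-1})\bigl(E(L_0)+\delta^{\#L_0}-\delta^{m+1}\bigr).$$
At a self-crossing, $\#L_0=m+1$ and the last two terms cancel. Otherwise $\#L_0=m-1\ge1$, and they add up to $-\delta^{m-2}(\delta^3-\delta)$. As
$$(v-v^{-1})(\delta^3-\delta)=t^{-2}(t+1)(t^3-1),$$
the first claim follows by the usual induction on the number of crossings and the number of crossing changes needed to make the link trivial. For a knot the right hand side is $(v-v^{-1})E(L_0)$, now known to be divisible by $(t-1)^2$. Unknotting gives the second claim.
\end{proof}

In the next two lemmas we use formal $\Z[A^{\pm1}]$-linear combinations of framed links, and we write a union of disjoint links as a product. The factors may be linked with each other. For $L=K_1\cdots K_m$, put
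$$\wh L=(K_1-\delta)\cdots(K_m-\delta)=\sum_{L'\subset L}(-\delta)^{m-\#L'}L'.$$

\begin{lemma}
If $L$ and $X$ are disjoint framed links, then $h^{\#L}$ divides $\br{\wh LX}$.
\end{lemma}

\begin{proof}
There is nothing to prove for $L=\emptyset$. Assume the lemma for all $L$ with $m$ components and all $X$, and let $K$ be a further framed knot. We claim that $\br{\wh LKX}$ mod $h^{m+1}$ does not depend on $K$.

This bracket is divisible by $h^m$, and $-A^{\pm3}\equiv1$ mod $h$, so the framing of $K$ does not matter. Changing a crossing of $K$ with itself or with $X$ adds
$$\pm(A-A^{-1})\bigl(\br{\wh LX_0}-\br{\wh LX_\infty}\bigr),$$
where $X_0,X_\infty$ are the smoothings of $KX$. Finally let $L=L'K'$, with $K'$ a knot. Changing a crossing of $K$ with $K'$ adds
$$\pm(A-A^{-1})\,\br{\wh{L'}(K_0-K_\infty)X},$$
where $K_0,K_\infty$ are the smoothings of $KK'$. These are knots, so $K_0-K_\infty=\wh K_0-\wh K_\infty$. In both cases the change is divisible by $h\cdot h^m$, which proves the claim.

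Replacing $K$ by a distant 0-framed unknot, we get $\br{\wh LKX}\equiv\delta\br{\wh LX}$ mod $h^{m+1}$. This says that $h^{m+1}$ divides $\br{\wh L\wh KX}$.
\end{proof}

Each component that bounds a surface missing the rest contributes a second factor $h$.

\begin{lemma}
Let $B$ be a 0-framed link whose components bound disjoint Seifert surfaces, and let $L$ be a framed link which misses these surfaces. Then $h^{2\#B+\#L}$ divides $\br{\wh B\wh L}$.
\end{lemma}

\begin{proof}
We use induction on $\#B$, starting from Lemma 4.2. Write $B=B'K$ with $K$ a knot, and put $Y=\wh{B'}\wh L$ and $n=2\#B'+\#L$. Let $H$ be a regular neighborhood of the Seifert surface of $K$, missing $L$ and the other surfaces. For a linear combination $Z$ of framed links in $H$, put
$$D(Z)=\br{YZ}-\br Y\br Z.$$
Then $D(\emptyset)=0$. By the inductive hypothesis and Lemma 4.2,
\begin{equation}\label{D}
h^{n+\#C}\ \text{ divides }\ D(\wh C)\qquad\text{for every framed link $C\subset H$.}
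\end{equation}
Every link is a linear combination of the elements $\wh C$ with $C$ a sublink. So $h^{n+1}$ divides every $D(Z)$, and we can define
$$\varphi(Z)=\left.\frac{D(Z)}{h^{n+1}}\right|_{A=-1}\in\Z.$$

The function $D$ obeys the crossing and framing relations of the bracket. At $A=-1$ these say that $\varphi$ ignores framings and that $\varphi(C)=-\varphi(C_0)-\varphi(C_\infty)$. In particular $\varphi$ ignores crossing changes. On knots, therefore, it is a conjugation invariant function on $\pi_1(H)$.

Represent $x,y\in\pi_1(H)$ by disjoint knots $C_x,C_y$ which form a crossing near the base point. The smoothings of this crossing represent $xy$ and $xy^{-1}$. As $\delta=-2$ at $A=-1$, \eqref{D} gives
$$0=\varphi(\wh C_x\wh C_y)=-\varphi(xy)-\varphi(xy^{-1})+2\varphi(x)+2\varphi(y).$$
So $\varphi$ is a parallelogram function. The knot $K$ bounds an orientable surface in $H$, so it represents a product of commutators, and $\varphi(K)=0$ by Lemma 2.1. Thus $h^{n+2}$ divides $D(K)$. Finally,
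$$\br{Y\wh K}=D(K)+\br Y\,E(K),$$
and the last term is divisible by $h^n\cdot h^2$ by induction and Lemma 4.1.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Call the left hand side $N$. Since
$$v^kP_k(z)=\prod_{i<k}(vz-t^{i+1}-t^{-i})$$
is a polynomial in $vz$ over $\Z[t^{\pm1}]$, Lemma 4.1 applied to the links $L^\ii$ shows that $N\in\Z[t^{\pm1}]$ and
$$N\equiv\prod_\xi v^{k_\xi}P_{k_\xi}(\delta)=0\qquad\text{mod $(t+1)(t^3-1)$.}$$

Next, $h^2$ divides each $z_j-\delta$ by \eqref{nodes}. So $P_k$ is a $\Z[A^{\pm1}]$-linear combination of the polynomials $h^{2(k-i)}(z-\delta)^i$, $0\le i\le k$. We have
$$J(L;(z-\delta)^{i_1},\dots,(z-\delta)^{i_\mu})=\br{\wh{L^\ii}},$$
with $L^\ii$ given the zero framing. Parallel Seifert surfaces make $L^\ii$ a boundary link, so this is divisible by $h^{2|\ii|}$ by Lemma 4.3. Hence $h^{2|\kk|}$ divides $N$. Since $t-1=A^4-1$ has a simple zero at $A=-1$, $(t-1)^{2|\kk|}$ divides $N$. The monic polynomials $(t-1)^{2|\kk|}$ and $(t+1)(t^2+t+1)$ have no common root, so their product divides $N$.
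\end{proof}

\section{The formula for $\tau_r$}

The first lemma is well known; see Matveev [Mat].

\begin{lemma}
Every oriented integral homology 3-sphere $M$ is $S^3_L$ for a boundary link $L$ with framings $\pm1$.
\end{lemma}

\begin{proof}
By the Lickorish-Wallace theorem, $M$ is obtained by surgery on a framed link, whose linking matrix is unimodular. After adding distant unknots with framings $1$ and $-1$, the matrix is odd and indefinite, so handle slides make it diagonal. Thus $M$ is reached from $S^3$ through a sequence of homology spheres, each obtained from the previous one by $\pm1$-surgery on a knot.

Suppose that one of them is $S^3_L$, with $L$ as in the lemma, and let $F\subset S^3_L$ be a Seifert surface of the next knot $K$. As the framings are $\pm1$, the longitude of each component of $L$ is parallel to the core of the solid torus glued in there. So these solid tori, together with the thickened Seifert surfaces of $L$, form disjoint handlebodies, that is, a regular neighborhood of a graph. The surface $F$ also shrinks into an arbitrarily small neighborhood of a graph. By general position, we can isotope $F$ off the handlebodies. Then $F$ lies in $S^3$ and makes $L\cup K$ a boundary link. The framing of $K$, being measured against $F$, is still $\pm1$.
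\end{proof}

Put $(s)_k=(1-s)(1-s^2)\cdots(1-s^k)$, with $(s)_0=1$.

\begin{lemma}
In Theorem 3.1 (1), each $\Omega_f$ may be replaced by
\begin{equation}\label{omega}
\sum_{k=0}^{d-1}\frac{v^{-fk}}{(q^f)_k}\,P_k(z).
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega_f$, replace $e_k$ by $e_{r-k}$ whenever $k>d$, as Theorem 3.1 (2) allows. The result is a polynomial $\omega_f$ of degree less than $d$. The points $z_0,\dots,z_{d-1}$ are distinct by \eqref{nodes}, so it suffices to show that $\omega_f$ agrees with \eqref{omega} at these points.

Let $0\le j<d$ and $n=2j+1$. Since $v^{nr}=-1$, we have $e_{r-k}(z_j)=e_k(z_j)$, and so $\omega_f(z_j)=\Omega_f(z_j)$. Put $\Gamma=\sum_{k\bmod 2r}\theta^{fk^2}$. Completing the square, $\theta^{fk^2}q^{jk}=\theta^{f(k+2fj)^2}q^{-fj^2}$, we get
$$
\begin{aligned}
(v-v^{-1})(v^n-v^{-n})\,\omega_f(z_j)
&=c_f\sum_{k=1}^{r-1}\theta^{fk^2}(v^k-v^{-k})(v^{nk}-v^{-nk})\\
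&=c_f\sum_{k\bmod 2r}\theta^{fk^2}(q^{(j+1)k}-q^{jk})\\
&=c_f\Gamma\,(q^{-f(j+1)^2}-q^{-fj^2})\\
&=-fc_f\Gamma\,v^{-f}(v^n-v^{-n})\,q^{-fj(j+1)}.
\end{aligned}
$$
Here $v^n\ne v^{-n}$, so $q^{fj(j+1)}\omega_f(z_j)$ does not depend on $j$. Surgery on the $f$-framed unknot gives $\omega_f(z_0)=\tau_r(S^3)=1$. Hence $\omega_f(z_j)=q^{-fj(j+1)}$.

On the other hand, we have the $q$-binomial theorem in the form
$$b^j=\sum_{k=0}^j\ \prod_{i=0}^{k-1}\frac{(1-s^{j-i})(b-s^i)}{1-s^{i+1}}.$$
(For the induction on $j$, multiply the $k$-th term by $b=(b-s^k)+s^k$ and use Pascal's rule for Gaussian binomial coefficients.) Take $s=q^f$ and $b=s^{-j-1}$. The numerators become
$$s^j+s^{-j-1}-s^i-s^{-i-1}=v^{-f}(z_j-z_i).$$
As $P_k(z_j)=0$ for $k>j$, the value of \eqref{omega} at $z_j$ is therefore $b^j=q^{-fj(j+1)}$ as well.
\end{proof}

For $M=S^3_L$ as in Lemma 5.1, with framings $f_1,\dots,f_\mu$, we have thus obtained
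\begin{equation}\label{sum}
\tau_r(M)=\sum_{0\le k_1,\dots,k_\mu<d}T_\kk(q),
\end{equation}
where
$$T_\kk(t)=J(L;P_{k_1},\dots,P_{k_\mu})\prod_{\xi=1}^\mu\frac{v^{-f_\xi k_\xi}}{(t^{f_\xi})_{k_\xi}}$$
does not depend on $r$, and $T_{\mathbf 0}=1$.

\section{Integrality of $\lambda_2$}

\begin{proof}[Proof of Theorem 1.1]
By Theorem 4.1, for $\kk\ne\mathbf 0$ there is a $g_\kk\in\Z[t^{\pm1}]$ such that
\begin{equation}\label{T}
T_\kk(t)=\frac{(t-1)^{|\kk|}(t+1)(t^2+t+1)\,g_\kk(t)}{\prod_{\xi=1}^\mu\prod_{i=1}^{k_\xi}(1+t+\cdots+t^{i-1})}.
\end{equation}
For $0<i<r$, the number $1+q+\cdots+q^{i-1}$ is a unit of $\Z[q]$. So each term $T_\kk(q)$ of \eqref{sum} lies in $(q-1)^{|\kk|}\Z[q]$.

If $|\kk|$ is 1 or 2, the denominator in \eqref{T} is $1$ or $t+1$, and it cancels. The sum of these $T_\kk$ is therefore $(t^3-1)g(t)$ for some $g\in\Z[t^{\pm1}]$. All of them occur in \eqref{sum} once $r\ge7$. Thus for every prime $r\ge7$, modulo $(q-1)^3\Z[q]$,
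$$
\begin{aligned}
\tau_r(M)&\equiv1+(q^3-1)g(q)\\
&\equiv1+3g(1)\,(q-1)+3\bigl(g(1)+g'(1)\bigr)(q-1)^2.
\end{aligned}
$$
Hence $\lambda_2(M)=3(g(1)+g'(1))\in3\Z$.
\end{proof}

The same formulae give the results of Murakami and Ohtsuki mentioned in Section 3.

\begin{corollary}
We have $\tau_r(M)\in\Z[q]$. All $\lambda_n(M)$ exist, and $\tau(M)=\sum_\kk T_\kk(t)$, expanded at $t=1$. In particular $\lambda_1\in6\Z$ and $\lambda_n\in\Z[1/n!]$.
\end{corollary}

\begin{proof}
We have seen that $T_\kk(q)\in(q-1)^{|\kk|}\Z[q]$. So for $r\ge2n+3$, \eqref{sum} gives $\tau_r(M)=\sum_{|\kk|\le n}T_\kk$ in the ring $\Z[q]/(q-1)^{n+1}\cong\mathbb F_r[t]/(t-1)^{n+1}$. This identifies $\lambda_n$, and the last two claims can be read from \eqref{T}.
\end{proof}

\begin{example}{\em
As a check on conventions, take $+1$-surgery on a trefoil $K$. Here $J(K)/\delta=1-(t^{\mp1}-1)(t^{\mp3}-1)$, with the upper sign for the right-handed trefoil. So $T_1=6(t-1)-21(t-1)^2+\cdots$ in the right-handed case and $T_1=6(t-1)+3(t-1)^2+\cdots$ in the left-handed case. The colored Jones polynomial of the trefoil (see [Mas]) gives $J(K;P_2)=120(t-1)^4+\cdots$ in both cases, so $T_2=60(t-1)^2+\cdots$. We get $\lambda_2=39$ and $\lambda_2=63$, the values found in [LW1] for $\Sigma(2,3,5)$ and $\Sigma(2,3,7)$.}
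\end{example}

\section{Some problems}

Two later results go beyond Theorem 1.1, and we have not reproved them.

\medskip
\noindent{\bf Problem 1:} Every $\lambda_n$ is an integer [R, H]. Indeed, by [H] the denominator in \eqref{T} always cancels. Can this be shown by running the argument of Section 4 at the other roots of unity?

\medskip
\noindent{\bf Problem 2:} By [LW2], $\lambda_1\equiv2\lambda_2$ mod 24. Is there an equally elementary proof of this congruence from the terms $T_\kk$ with $|\kk|\le2$?

\begin{thebibliography}{LW2}

\bibitem[H]{H} K. Habiro, {\em A unified Witten-Reshetikhin-Turaev invariant for integral homology spheres,} Invent. Math., {\bf 171}(2008).

\bibitem[J]{J} V. Jones, {\em Hecke algebra representations of braid groups and link polynomials,} Ann. of Math., {\bf 126}(1987).

\bibitem[K]{K} L. Kauffman, {\em State models and the Jones polynomial,} Topology, {\bf 26}(1987).

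\bibitem[KM]{KM} R. Kirby and P. Melvin, {\em The 3-manifold invariants of Witten and Reshetikhin-Turaev for $sl(2,\mathbb C)$,} Invent. Math., {\bf 105}(1991).

\bibitem[KS]{KS} A. Kricker and B. Spence, {\em Ohtsuki's invariants are of finite type,} J. Knot Theory Ramifications, {\bf 6}(1997).

\bibitem[LW1]{LW1} X.-S. Lin and Z. Wang, {\em On Ohtsuki's invariants of integral homology 3-spheres, I,} arXiv:q-alg/9509009.

\bibitem[LW2]{LW2} X.-S. Lin and Z. Wang, {\em Fermat limit and congruence of Ohtsuki invariants,} Geom. Topol. Monogr., {\bf 2}(1999).

\bibitem[MW]{MW} J. March\'e and M. Wolff, {\em The parallelogram identity on groups and deformations of the trivial character in $SL_2(\mathbb C)$,} arXiv:1805.06293.

\bibitem[Mas]{Mas} G. Masbaum, {\em Skein-theoretical derivation of some formulas of Habiro,} Algebr. Geom. Topol., {\bf 3}(2003).

\bibitem[Mat]{Mat} S. Matveev, {\em Generalized surgery of three-dimensional manifolds and representations of homology spheres,} Math. Notes, {\bf 42}(1987).

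\bibitem[Mu]{Mu} H. Murakami, {\em Quantum $SU(2)$-invariants dominate Casson's $SU(2)$-invariant,} Math. Proc. Camb. Phil. Soc., {\bf 115}(1994).

\bibitem[O]{O} T. Ohtsuki, {\em A polynomial invariant of integral homology 3-spheres,} Math. Proc. Camb. Phil. Soc., {\bf 117}(1995).

\bibitem[RT]{RT} N. Reshetikhin and V. Turaev, {\em Invariants of 3-manifolds via link polynomials and quantum groups,} Invent. Math., {\bf 103}(1991).

\bibitem[R]{R} L. Rozansky, {\em On $p$-adic properties of the Witten-Reshetikhin-Turaev invariant,} in Primes and Knots, Contemp. Math., {\bf 416}(2006).

\bibitem[S]{S} S. Suzuki, {\em On the universal $sl_2$ invariant of boundary bottom tangles,} Algebr. Geom. Topol., {\bf 12}(2012).

\bibitem[T1]{T1} S. Tsuji, {\em The quotient of a Kauffman bracket skein algebra by the square of an augmentation ideal,} arXiv:1606.01096.

\bibitem[T2]{T2} S. Tsuji, {\em Construction of an invariant for integral homology 3-spheres via completed Kauffman bracket skein algebras,} arXiv:1607.01580.

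\end{thebibliography}
\end{document}
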